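\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\begin{center}
{\Large\bf On the Completeness of Coherent States with\\[1mm]
Minimal Length and Maximal Momentum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
Klauder's coherent states are required to resolve the identity with a
positive measure. We examine this requirement for the harmonic oscillator
under a Generalized Uncertainty Principle (GUP) with a minimal length and a
sharp maximal momentum $P_{pl}$, using the true spectrum. We prove that no
such measure exists when $h=m\hbar\omega/P_{pl}^{2}$ is small. This holds for
every deformation that is positive and continuously differentiable up to the
cutoff, and for all self-adjoint boundary conditions with nonnegative energy.
For the linear-quadratic GUP it is enough that $h\le10^{-27}$. For that model
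with Dirichlet conditions, the smallest error with which the identity can be
resolved is $h^{1/4}$ up to logarithmic factors, while completeness is restored
at large $h$. If the cutoff is removed, completeness holds for every $h$, and
we give the weight in closed form.
\end{abstract}

\section{Introduction}

Many approaches to quantum gravity point to a shortest measurable distance [1].
In quantum mechanics this is modelled by deforming the commutator of position
and momentum, which leads to a Generalized Uncertainty Principle (GUP) [2].
Doubly special relativity suggests a largest momentum as well, and with it a
term linear in momentum in the commutator [3]. Nozari and Etemadi [4]
represented such an algebra on wave functions confined to $|p|\le P_{pl}$.
Coherent states in these theories are often built from the energy spectrum in
the manner of Klauder [5-7], and the hardest of Klauder's conditions to verify
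is completeness, that is, a resolution of the identity. Pedram [8] established
it for the purely quadratic GUP without a cutoff. Ching and Ng [9] studied the
states for a commutator that vanishes at the maximal momentum. For the
linear-quadratic GUP without a cutoff, Bosso, Das and Mann [10] constructed
coherent states perturbatively, and Bosso and Luciano [11] solved the
oscillator exactly. That oscillator is a trigonometric Rosen-Morse system, whose
ladder operators, coherent states and squeezed states are treated in [12,13].
Inequivalent definitions of GUP coherent states have recently been compared in
[14], for a Hamiltonian with undeformed spectrum. The work closest to ours is
that of Sadeghnezhad [15], who considered Klauder's states in the
representation of [4] and obtained their normalization and probability
distribution. The levels used there are expectation values in undeformed number
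states, which do not feel the cutoff, and completeness is listed as a
requirement but is not examined.

Our aim is to decide completeness for the true spectrum. We find that it fails
in the physical regime, and we determine by how much. We do not know of an
earlier result of this kind for a GUP oscillator. Section 2 fixes the model.
Section 3 derives the properties of the spectrum that we need. In section 4 we
find cases where completeness holds, prove that it is lost for weak deformation,
and construct a nearly optimal approximate measure. The last section summarizes
the results and what remains open.

\section{GUP with minimal length and maximal momentum}

We consider the algebra and momentum representation
\begin{equation}
[X,P]=i\hbar f(P),\qquad P=p,\qquad X=i\hbar f(p)\frac{\partial}{\partial p},
\qquad
\langle\phi|\psi\rangle=\int_{-P_{pl}}^{P_{pl}}\frac{dp}{f(p)}\,\phi^{*}\psi ,
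\end{equation}
where $f$ is positive and continuously differentiable on $[-P_{pl},P_{pl}]$.
Put $y=p/P_{pl}$ and $F(y)=f(p)$, and let $F_0$ and $F_1$ be the minimum and
maximum of $F$ on $[-1,1]$. The model of [4,15] has
$f=1-\alpha p+2\alpha^2p^2$ and $P_{pl}=1/(2\alpha)$, so that
\begin{equation}\label{LQ}
F(y)=1-\tfrac12y+\tfrac12y^2,\qquad F_0=\tfrac78,\qquad F_1=2 .
\end{equation}
The variable $q=\int_0^y dy'/F(y')$ runs over a finite interval $[q_-,q_+]$.
In this variable the measure is flat and $X=i(\hbar/P_{pl})\partial_q$. For
wave functions vanishing at the ends, Wirtinger's inequality gives the minimal
length $\Delta X\ge\pi\hbar/[P_{pl}(q_+-q_-)]$.

\section{Generalized harmonic oscillator}

In units of $P_{pl}^2/2m$, the Hamiltonian $P^2/2m+m\omega^2X^2/2$ becomes
\begin{equation}\label{H}
H=-h^2\frac{d^2}{dq^2}+y(q)^2,\qquad h=\frac{m\hbar\omega}{P_{pl}^2}.
\end{equation}
We call a self-adjoint boundary condition at $q_\pm$ \emph{admissible} if
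$H\ge0$ and the ground state is simple. The Dirichlet condition is admissible.
The eigenvalues, counted with multiplicity, are $E_0<E_1\le E_2\le\dots$, and
we write
\begin{equation}
e_n=E_n-E_0,\qquad \rho_n=e_1e_2\cdots e_n,\qquad \rho_0=1 .
\end{equation}
Throughout, $\Lambda=\log(1/h)$ and $z_+=\max(z,0)$. The positive constants
$c,C$ and those implied by $O(\cdot)$ depend only on $F$. By the
\emph{explicit case} we mean the model (\ref{LQ}) with $h\le10^{-27}$, for
which we keep track of numerical values.

\subsection{Spectrum without the cutoff}

For the model (\ref{LQ}), the substitution $y=\frac12(1+\sqrt7\tan\theta)$ gives
\begin{equation}\label{RM}
H=\tau\left[-\frac{d^2}{d\theta^2}+g^2U(\theta)\right],\quad
U=(\tan\theta+\kappa)^2,\quad \tau=\frac{7h^2}{16},\quad g=\frac2h,\quad
\kappa=\frac1{\sqrt7}.
\end{equation}
The cutoff confines $\theta$ to $[\theta_-,\theta_+]$, where
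$\tan\theta_-=-3\kappa$ and $\tan\theta_+=\kappa$. If it is removed, we have the
trigonometric Rosen-Morse problem on $|\theta|<\pi/2$, which we mark by a
superscript $\infty$. Let $\nu>1$ solve $\nu(\nu-1)=g^2$. The levels of the
Friedrichs realization are known [11,12,16]:
\[
E_n^\infty=\tau\left[(n+\nu)^2-\frac{g^4\kappa^2}{(n+\nu)^2}
+g^2(\kappa^2-1)\right].
\]
Therefore
\begin{equation}\label{einf}
e_n^\infty=\tau\,n(n+2\nu)\,\frac{(n+\nu)^2+b^2}{(n+\nu)^2},
\qquad b=\kappa(\nu-1).
\end{equation}

For small $h$ these levels approximate the low Dirichlet levels of the cutoff
problem. The min-max principle gives $E_n\ge E_n^\infty$. For the other direction,
take a smooth partition $J_1^2+J_2^2=1$ with $J_1=1$ for $y^2\le7/8$ and $J_1=0$
for $y^2\ge15/16$. The localization formula [17]
$H^\infty=\sum_j[J_jH^\infty J_j-h^2(\partial_qJ_j)^2]$ yields
\[
\langle\psi|H^\infty|\psi\rangle\ge\langle J_1\psi|H|J_1\psi\rangle
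+\tfrac78\|J_2\psi\|^2-Ch^2\|\psi\|^2 .
\]
Since $\psi\mapsto(J_1\psi,J_2\psi)$ is isometric, min-max now gives
$E_n^\infty+Ch^2\ge\min(E_n,7/8)$. Hence
\begin{equation}\label{low}
0\le E_n-E_n^\infty\le Ch^2\qquad\text{whenever }E_n^\infty\le\tfrac34 .
\end{equation}

\subsection{Counting the levels with the cutoff}

Let $F$ be general, let $\mathcal N(E)$ be the number of eigenvalues below $E$,
and define the action
\begin{equation}
A(E)=\frac1\pi\int_{-1}^1\sqrt{(E-y^2)_+}\;\frac{dy}{F(y)} .
\end{equation}
For Dirichlet conditions, Sturm's oscillation theorem says that $\mathcal N(E)$
is the number of interior zeros of a nonzero solution of $H\psi=E\psi$ with
$\psi(q_-)=0$. Suppose $E>hF_0$, define $d<E$ by $d^{3/2}=hF_0\sqrt E$, and put
$k=\sqrt{(E-y^2)_+}/h$. We count the zeros in three regions.

On the interval $I$ where $y^2\le E-d$, write $\psi=R\sin\phi$ and
$\psi'=kR\cos\phi$. Then $\phi'=k+(k'/2k)\sin2\phi$. As $k$ is monotone on each
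side of $q=0$, the increment $\Delta\phi$ differs from $\int_Ik\,dq$ by at most
$\frac12\log(E/d)=\frac13\log(E/hF_0)$. The number of zeros in $I$ differs from
$\Delta\phi/\pi$ by at most one.

There are at most two intervals where $E-d<y^2\le E$. Each has $q$-length at
most $d/(F_0\sqrt E)$, and $k\le\sqrt d/h$ on it. The product of these bounds is
$1$. So each interval contributes at most $1$ to $\int k\,dq$ and, by Sturm
comparison, contains at most one zero. Finally, each of the at most two
intervals where $y^2>E$ contains at most one zero.

Any other self-adjoint condition changes the resolvent by an operator of rank
at most two, and so changes $\mathcal N$ by at most two. Adding the errors, and
using $\mathcal N(E_n)\le n<\mathcal N(E_n+0)$, we obtain for $E,E_n>hF_0$
\begin{equation}\label{weyl}
\Big|\mathcal N(E)-\frac{A(E)}h\Big|\le W(E),\quad
\Big|n-\frac{A(E_n)}h\Big|\le W(E_n),\quad
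W(E)=7+\frac1{3\pi}\log\frac{E}{hF_0}.
\end{equation}
For the ground state, use $|y|\le F_1|q|$ and the trial function
$\cos(\pi q/2q_0)$ on $|q|\le q_0$, with $q_0^2=\pi h/(2F_1)$. For
$h\le2/(\pi F_1)$ its support lies in $[q_-,q_+]$, and for every admissible
condition we get
\begin{equation}\label{E0}
0\le E_0\le\pi F_1h .
\end{equation}

\subsection{Levels near the cutoff energy}

At $E=1$ the classical orbit first touches the maximal momentum. With
$G(y)=\frac12[1/F(y)+1/F(-y)]$ we have
\begin{equation}\label{Aprime}
A'(E)=\frac1\pi\int_0^{\phi_E}G(\sqrt E\sin\phi)\,d\phi,\qquad
\phi_E=\frac\pi2-\arctan\sqrt{(E-1)_+}\,.
\end{equation}
Let $E=1+z$ with $|z|\le1/2$, and let $\|\cdot\|$ be the maximum on $[0,1]$.
Replacing $\sqrt E$ by $1$ in the integrand changes $A'$ by at most
$\|G'\||z|/2$. On the missing range $\phi_E<\phi<\pi/2$ we have
$|G(\sin\phi)-G(1)|\le\|G'\|z$, and the length of this range differs from
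$\sqrt z$ by at most $z^{3/2}/3$. Hence
\[
\Big|A'(1+z)-A'(1)+\frac{G(1)}\pi\sqrt{z_+}\Big|\le2M|z|,\qquad
M=\tfrac12(\|G\|+\|G'\|).
\]
Integration gives
\begin{equation}\label{Aexp}
\big|a[A(1+z)-A(1)]-z+Bz_+^{3/2}\big|\le aMz^2,\qquad
a=\frac1{A'(1)},\qquad B=\frac{2aG(1)}{3\pi}.
\end{equation}
For the model (\ref{LQ}), $G=(4+2y^2)/(4+3y^2+y^4)$ decreases from $1$ to $3/4$
and $|G'|\le1$. Thus $2\le a\le8/3$, $B=a/(2\pi)<0.43$ and $M\le1$.

Let $n_c$ be an integer closest to $A(1)/h$. Consider $n=n_c+j$, put $t=ahj$,
and assume $|t|\le\sqrt h/2$. Write $W=W(1+\sqrt h)$. By (\ref{weyl}) and
(\ref{Aexp}), $\mathcal N(1\pm\sqrt h)$ differs from $n_c\pm1/(a\sqrt h)$ by at
most $Bh^{-1/4}/a+M+W+\frac12$. This is less than $1/(2a\sqrt h)$ for small $h$,
and in the explicit case. Hence $z=E_n-1$ obeys $|z|\le\sqrt h$, and the same two
estimates give
\begin{equation}\label{zt}
|z-Bz_+^{3/2}-t|\le ah\,(W+M+\tfrac12).
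\end{equation}
In particular $z-t=O(h^{3/4})$. We now make three replacements, each at a cost
$O(h)$. We replace $Bz_+^{3/2}$ by $Bt_+^{3/2}$. Using (\ref{E0}), we replace the
remaining $z$ by $\log e_n=\log(1+z-E_0)$. Lastly we replace $t+Bt_+^{3/2}$, as a
function of $j$, by its mean over $[j-1,j]$. The result is
\[
\Big|\log e_{n_c+j}-\int_{j-1}^{j}\big[ahs+B(ahs)_+^{3/2}\big]ds\Big|
\le C_1h\Lambda .
\]
In the explicit case $|z-t|\le h^{3/4}$, the three costs are at most $h$,
$(2\pi+1)h$ and $1.4h$, and the right side of (\ref{zt}) is at most
$\frac83h\,(8.6+\Lambda/(3\pi))$. The total is below $h(33+0.3\Lambda)$. Since
$\Lambda>62$, we may take $C_1=1$.

Summing over $j$ and putting $u=j\sqrt{ah}$, we arrive at
\begin{equation}\label{key}
\log\frac{\rho_{n_c+j}}{\rho_{n_c}}=\frac{u^2}2+\eta\,u_+^{5/2}+R_j,\qquad
|R_j|\le C_1\Lambda\sqrt{\frac ha}\,|u|\qquad
\text{for }|u|\le\frac1{2\sqrt a},
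\end{equation}
where $\eta=\frac25B(ah)^{1/4}$. In the explicit case
$\eta=a^{5/4}h^{1/4}/(5\pi)\ge0.15\,h^{1/4}$. The non-analytic term in
(\ref{key}) is the trace of the cutoff, and it will be the obstruction to
completeness.

\subsection{Levels for strong deformation}

For large $h$ the Dirichlet levels of (\ref{RM}) can be interpolated by an
analytic function. Let $g$ be small, $\Theta=\theta_+-\theta_-$, and $E=\tau k^2$
with $k=\pi\zeta/\Theta$ and $\mathrm{Re}\,\zeta>1/4$. In a vertical strip
slightly wider than $[\theta_-,\theta_+]$, the function $U$ is holomorphic and
tends exponentially to $U_\pm=(\kappa\pm i)^2$ as
$\mathrm{Im}\,\theta\to\pm\infty$. The numbers
$k_\pm=k(1-g^2U_\pm/k^2)^{1/2}=k+O(g^2/|k|)$ have positive real parts. Consider
the Jost integral equations along vertical lines,
\[
Q_\pm(\theta)=1-g^2\int_0^\infty\frac{1-e^{-2k_\pm t}}{2k_\pm}
\,[U(\theta\pm it)-U_\pm]\,Q_\pm(\theta\pm it)\,dt .
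\]
On bounded holomorphic functions in the half-strip
$\pm\mathrm{Im}\,\theta>-1$, the integral operator has norm $O(g^2/|k|)$.
Iteration therefore gives solutions $Q_\pm=1+O(g^2/|k|)$, holomorphic in $\zeta$.
They satisfy $Q_\pm''\pm2ik_\pm Q_\pm'=g^2(U-U_\pm)Q_\pm$, so
$\psi_\pm=e^{\pm ik_\pm\theta}Q_\pm$ solve $H\psi=E\psi$. Define
\[
S(\zeta)=\frac1{2\pi i}\Big[i(k_++k_-)\theta+\log\frac{Q_+}{Q_-}
\Big]_{\theta_-}^{\theta_+}=\zeta+O(g^2/|\zeta|).
\]
For real $\zeta$ and $\theta$ we have $\psi_-=\psi_+^*$, so $S$ is real on the
real axis. If $S$ is a positive integer, then $\psi_+/\psi_-$ is not constant
and takes the same value at both ends. A nonzero combination of $\psi_\pm$ then
vanishes at both ends, and $E$ is an eigenvalue.

By Rouch\'e's theorem, for $\mathrm{Re}\,s>1/2$ the equation $S(\zeta)=s$ has
exactly one root $\zeta(s)$ with $|\zeta-s|<1/8$. It is holomorphic in $s$ and
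real for real $s$, and $\delta(s)=\zeta(s)^2-s^2$ is $O(g^2)$ uniformly. By
min-max, $E_n=\tau(\pi/\Theta)^2[(n+1)^2+O(g^2)]$, so the eigenvalue given by
$s=n+1$ must be $E_n$. We conclude that $e_n=e(n)$, where
\begin{equation}\label{strong}
e(s)=\tau\frac{\pi^2}{\Theta^2}\,s(s+2)\,e^{\varphi(s)},\qquad
\varphi(s)=\log\Big[1+\frac{\delta(s+1)-\delta(1)}{s(s+2)}\Big].
\end{equation}
The singularity at $s=0$ is removable. Thus $\varphi$ is holomorphic and
$O(g^2/(1+|s|)^2)$ for $\mathrm{Re}\,s>-1/3$.

\section{Generalized Coherent States}

The annihilation operator of the generalized Heisenberg algebra acts on energy
eigenstates as $\hat a|n\rangle=\sqrt{e_n}\,|n-1\rangle$ [7,8,15]. Its
eigenstates are
\begin{equation}\label{CS}
|\lambda\rangle=N(|\lambda|)\sum_{n=0}^\infty\frac{\lambda^n}{\sqrt{\rho_n}}
|n\rangle,\qquad
N(|\lambda|)^{-2}=\sum_{n=0}^\infty\frac{|\lambda|^{2n}}{\rho_n}.
\end{equation}
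A change of energy unit only rescales $\lambda$. Klauder's conditions are
normalizability, continuity in $\lambda$, and completeness. The first two hold
on all of $\mathbb C$ because $e_n\to\infty$. The third asks for a positive
measure $\Omega$ with $\int|\lambda\rangle\langle\lambda|\,d\Omega=1$ in the weak
sense. We quantify its failure by the defect
\begin{equation}
D=\inf_{\Omega\ge0}\Big\|\int|\lambda\rangle\langle\lambda|\,d\Omega-1\Big\|,
\end{equation}
where the norm is the operator norm.

Let $\mu$ be the image of $N^2\Omega$ under $\lambda\mapsto x=|\lambda|^2$, and
let $\mu_n=\int x^nd\mu$. The diagonal matrix elements of the integral are
$\mu_n/\rho_n$. Averaging $\Omega$ over rotations keeps them and removes all the
others. Hence
\begin{equation}\label{D}
D=\inf_{\mu\ge0}\ \sup_{n\ge0}\Big|\frac{\mu_n}{\rho_n}-1\Big| ,
\end{equation}
and completeness means that $\mu_n=\rho_n$ for some positive $\mu$ on
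$[0,\infty)$. The temporally stable states of Gazeau and Klauder [6] lead to the
same moment problem, so our conclusions on completeness apply to them too.

\subsection{Cases where completeness holds}

We use a criterion from the theory of infinitely divisible moment sequences,
developed by Tyan and Berg (see [18]), and recall its proof. Suppose that
$e_n=e(n)$, where $e(s)>0$ and, for $s\ge1$,
\begin{equation}\label{crit}
\frac{e'(s)}{e(s)}=\int_0^\infty e^{-st}K(t)\,dt,\qquad
K\ge0\ \text{bounded}.
\end{equation}
Integrating from $1$ to $j$ and summing over $j\le n$ gives
$\log\rho_n=\Psi(n)$, with
\[
\Psi(s)=s\log e(1)+\int_0^\infty\big[e^{-st}-1+s(1-e^{-t})\big]
\frac{K(t)\,dt}{t(e^t-1)} .
\]
This is a L\'evy-Khintchine exponent with negative jumps only. Hence there is a
real random variable $Y$ with $\mathbb E\,e^{sY}=e^{\Psi(s)}$ for
$\mathrm{Re}\,s\ge0$ [19], and the law of $e^Y$ has moments $\rho_n$.

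For the levels (\ref{einf}), partial fractions give
\[
K(t)=2e^{-\nu t}\,(\cosh\nu t+\cos bt-1).
\]
This is positive, because $b<\nu$ and so
$\cosh\nu t-1\ge\nu^2t^2/2\ge1-\cos bt$. In terms of
$(x)_s=\Gamma(x+s)/\Gamma(x)$ we have
\[
e^{\Psi(s)}=\tau^s\,
\frac{(1)_s\,(2\nu+1)_s\,(\nu+1+ib)_s\,(\nu+1-ib)_s}{(\nu+1)_s^2}.
\]
Indeed, the two sides agree at $s=0,1$, and their logarithms have the same
second derivative, since
$(\log\Gamma)''(x)=\int_0^\infty te^{-xt}(1-e^{-t})^{-1}dt$. Mellin inversion
now gives a Meijer function,
\begin{equation}\label{weight}
\frac{d\mu^\infty}{dx}=
\frac{\Gamma(\nu+1)^2}{\tau\,\Gamma(2\nu+1)\,|\Gamma(\nu+1+ib)|^2}\;
G^{4,0}_{2,4}\!\left(\frac x\tau\,\Big|\,
\begin{matrix}\nu,\ \nu\\ 0,\ 2\nu,\ \nu+ib,\ \nu-ib\end{matrix}\right),
\end{equation}
while (\ref{CS}) gives
$N^{-2}={}_2F_3(\nu+1,\nu+1;\,2\nu+1,\nu+1+ib,\nu+1-ib;\,|\lambda|^2/\tau)$.
Thus \emph{without the cutoff, the coherent states of the model (\ref{LQ}) are
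complete for every $h>0$}, with
$d\Omega=\pi^{-1}N^{-2}(d\mu^\infty/dx)\,d^2\lambda$.

For the levels (\ref{strong}), Laplace inversion along $\mathrm{Re}\,s=-1/4$
gives $\varphi(s)=\int_0^\infty e^{-st}\hat\varphi(t)dt$, with $\hat\varphi$ real
and $|\hat\varphi(t)|\le Cg^2e^{-t/4}$. Then
$K(t)=1+e^{-2t}-t\hat\varphi(t)$ is bounded, and it is positive for small
$g=2/h$. Thus \emph{there is an $h_1$ such that, with the cutoff and Dirichlet
conditions, the coherent states of the model (\ref{LQ}) are complete for all
$h\ge h_1$}.

The criterion also covers the approximate levels in Eq.~(29) of [15]. They are
proportional to $n[(n+a')^2+b'^2]$ with $a',b'>0$ and
\[
\frac{b'^2}{a'^2}=\frac{9200\beta^4+600\beta^2+95}{(60\beta^2+15)^2}<4,
\qquad\beta^2=\frac h8 .
\]
Here $K=1+2e^{-a't}\cos b't$ is positive, since $\cos b't<0$ forces
$a't>\pi/4>\log2$. The approximate levels therefore give complete states for
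every $h$, and they hide the effect that we derive next.

\subsection{Loss of completeness}

We return to general $F$, any admissible boundary condition, and small $h$. Take
an odd integer $r\ge3$ and an integer $L\ge1$, and put
\[
w=L\sqrt{ah},\qquad c_l=(-1)^{r-l}\binom{2r}{r+l}\quad(|l|\le r),\qquad
T=\sum_lc_l\,\frac{\rho_{n_c+lL}}{\rho_{n_c}} .
\]
By (\ref{key}), the ratios in $T$ equal $\exp(w^2l^2/2+\xi_l)$, with
$\xi_l=\eta w^{5/2}l_+^{5/2}+R_{lL}$ and $\xi_0=0$. We shall choose $r$ and $L$
so that
\begin{equation}\label{cond}
rw\le\min\Big(1,\frac1{2\sqrt a}\Big),\qquad
\eta+C_1\Lambda\sqrt{h/a}\le\frac{w^2}{10}.
\end{equation}
Then (\ref{key}) applies, $|\xi_l|\le w^2/10$, and each ratio is less than $2$.
Every positive measure with finite moments satisfies
\[
\sum_lc_l\,\mu_{n_c+lL}=\int x^{n_c-rL}(x^L-1)^{2r}\,d\mu\ge0 .
\]
Dividing by $\rho_{n_c}$ and using $\sum|c_l|=4^r$ and (\ref{D}), we get
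\begin{equation}\label{DT}
D\ge-\frac{T}{2\cdot4^r}.
\end{equation}
It is therefore enough to make $T$ negative.

For a standard Gaussian variable $Y$, the inequality
$|\sinh x|\le|x|e^{x^2/6}$ gives
\[
\sum_lc_le^{w^2l^2/2}=\mathbb E\Big(2\sinh\frac{wY}2\Big)^{2r}
\le\frac{(2r-1)!!\,w^{2r}}{(1-rw^2/6)^{r+1/2}}\le2\,(2r-1)!!\,w^{2r}.
\]
By the mean value theorem and (\ref{cond}),
$e^{w^2l^2/2}(e^{\xi_l}-1)=\xi_l(1+\vartheta_l)$ with
$0\le\vartheta_l\le e^{0.6w^2l^2}-1\le w^2l^2$. Combining these, we find
\begin{equation}\label{master}
T\le2\,(2r-1)!!\,w^{2r}-\eta w^{5/2}(\sigma_1-w^2\sigma_2)
+(1+r^2w^2)\,C_1\Lambda\sqrt{\frac ha}\;w\,\sigma_3 ,
\end{equation}
where
\[
\sigma_1=-\sum_{l>0}c_l\,l^{5/2},\qquad
\sigma_2=\sum_{l>0}|c_l|\,l^{9/2},\qquad
\sigma_3=\sum_l|c_l||l| .
\]

To find the sign and size of $\sigma_1$, note that by scaling
\[
|l|^{5/2}=c_*\int_0^\infty\Big(\cos lt-1+\frac{l^2t^2}2\Big)t^{-7/2}dt
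\]
with an absolute constant $c_*>0$. We have $\sum c_l=\sum c_ll^2=0$ and, as $r$
is odd, $\sum c_l\cos lt=-(2\sin\frac t2)^{2r}$. Hence
\[
\sigma_1=\frac{c_*}2\int_0^\infty\Big(2\sin\frac t2\Big)^{2r}t^{-7/2}dt
\ge c\,\frac{4^r}{\sqrt r},
\]
where we used $\sin^{2r}\frac t2\ge\frac34$ for $|t-\pi|\le r^{-1/2}$.

Now let $r$ be the least odd integer above $\Lambda$, and choose $L$ so that
$r^{-3}/2\le w\le r^{-3}$. For small $h$ this is possible and (\ref{cond})
holds. The first term of (\ref{master}) is at most $2(2r^{-5})^r\le h$, and the
last is $O(4^r\Lambda\sqrt h)$. Also $w^2\sigma_2\le4^rr^{-3/2}\le\sigma_1/2$, so
the middle term is at most $-c\,4^rh^{1/4}r^{-8}$ and dominates. With (\ref{DT})
we reach the main result. \emph{For every positive $C^1$ function $F$ there are
$h_0,c>0$ such that, for every admissible boundary condition,}
\begin{equation}\label{lower}
D\ge\frac{c\,h^{1/4}}{\log^8(1/h)}\qquad(0<h\le h_0).
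\end{equation}
\emph{In particular, no positive measure makes the states (\ref{CS}) resolve the
identity.}

In the explicit case we take instead $r=5$, and choose $L$ so that
$0.249\,h^{1/30}\le w\le h^{1/30}/4$. Then $w^2<10^{-3}$ and (\ref{cond}) holds.
Here $(c_1,\dots,c_5)=(210,-120,45,-10,1)$, so
\[
\sigma_1=110+480\sqrt2-405\sqrt3-25\sqrt5>31.4,\qquad
\sigma_2<15800,\qquad\sigma_3=1260 .
\]
Using $C_1=1$, $a\ge2$, $\eta\ge0.15\,h^{1/4}$, $w^{-3/2}\le8.05\,h^{-1/20}$ and
$\Lambda h^{1/5}\le2.5\times10^{-4}$ in (\ref{master}), we obtain
\begin{align*}
\frac{T}{h^{1/4}w^{5/2}}
&\le\frac{1890}{4^{15/2}}-0.15\,(31.4-15.8)
+\frac{1.025\cdot1260\cdot8.05}{\sqrt2}\,\Lambda h^{1/5}\\
&<0.06-2.34+1.84<0 .
\end{align*}
Therefore \emph{in the model (\ref{LQ}), completeness fails for every admissible
boundary condition whenever}
\begin{equation}\label{explicit}
0<4\alpha^2m\hbar\omega\le10^{-27}.
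\end{equation}
If $1/\alpha$ is the Planck momentum, about $6.5$ kg\,m/s, this holds for
$m\omega\le10^8$ kg/s. That range contains all the oscillators tabulated in [10].

\subsection{The best approximate resolution of the identity}

We finally show that the exponent in (\ref{lower}) is sharp, for the model
(\ref{LQ}) with Dirichlet conditions. We join the exact measure (\ref{weight}) at
low energy to a semiclassical measure at high energy. Let $\chi(x)$ equal $1$ for
$x\le1/4$ and $0$ for $x\ge1/2$, and be linear in between. Put
\[
x(t)=A^{-1}(ht),\qquad v(t)=\frac{d}{dt}\log x(t),\qquad
n_0=\lceil A(1/8)/h\rceil ,
\]
and define the positive measure $\mu=\mu^{\rm lo}+\mu^{\rm hi}$ by
\begin{equation}\label{trial}
\mu^{\rm lo}=\chi\,\mu^\infty,\qquad
\mu^{\rm hi}=\sum_{k\ge n_0}[1-\chi(x(k))]\sqrt{\frac{v(k)}{2\pi}}\;
\frac{\rho_k}{x(k)^k}\;\delta_{x(k)} ,
\end{equation}
where $\delta_x$ is the unit mass at $x$.

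Consider first $\mu^{\rm lo}$. Let $n_1=O(1/h)$ be the last index with
$E_n^\infty\le3/4$. By (\ref{einf}), $e_n^\infty\ge chn$, and the level spacing is
$O(h)$ for $n\le n_1+2$. With (\ref{low}) this gives
$\log(\rho_n/\rho_n^\infty)=O(h\Lambda)$ for $n\le n_1$. For these $n$ the
probability measure $x^n\mu^\infty/\rho_n^\infty$ has mean
$e^\infty_{n+1}=e_n+O(h)$ and variance
$e^\infty_{n+1}(e^\infty_{n+2}-e^\infty_{n+1})=O(h)$. Since $\chi$ is Lipschitz,
\begin{equation}\label{lo}
\mu^{\rm lo}_n/\rho_n=\chi(e_n)+O(h^{1/2}).
\end{equation}
For $n\ge n_1$ we have $e_n>1/2$, so $\chi(e_n)=0$ and the left side decreases
with $n$. Thus (\ref{lo}) holds for all $n$.

For $\mu^{\rm hi}$ we need some regularity of $tv(t)=A(x)/(xA'(x))$. By
(\ref{Aprime}), $A'$ is positive and H\"older continuous with exponent $1/2$ on
compact subsets of $(0,\infty)$. For $E\ge2$ the formula
$A'(E)=\pi^{-1}\int_0^1G(y)(E-y^2)^{-1/2}dy$ shows that $A$ and $EA'$ are
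comparable to $\sqrt E$ and that $|A''|\le A'/E$. Hence, in the range $x\ge1/16$,
\begin{equation}\label{v}
c\le tv(t)\le C,\qquad
\frac{v(t')}{v(t)}=1+O\big(|t'/t-1|^{1/2}\big)\quad
\text{for }\tfrac12\le t'/t\le2 .
\end{equation}
For $j\ge n_0$, (\ref{weyl}) gives $E_j\ge1/16$. Writing $E_j=x(t_j)$, we have
$cht_j\le E_j\le C(ht_j)^2$. Then (\ref{weyl}) gives $t_j=j+O(\log j)$, and
(\ref{E0}) gives $E_0/E_j=O(1/j)$. So $\log e_j=\log x(j)+O(j^{-1}\log j)$, and
for $n,k\ge n_0$
\[
\Phi_{nk}:=\log\frac{\rho_n}{\rho_k}-(n-k)\log x(k)
=\int_k^n(n-t)\,v(t)\,dt+O\big(|\log^2n-\log^2k|\big).
\]
In this notation
\[
\frac{\mu_n^{\rm hi}}{\rho_n}=\sum_{k\ge n_0}[1-\chi(x(k))]
\sqrt{\frac{v(k)}{2\pi}}\;e^{-\Phi_{nk}} .
\]
The integral in $\Phi_{nk}$ is at least $c(n-k)^2/\max(n,k)$. For
$|k-n|>n^{3/5}$ it follows that $\Phi_{nk}\ge c\max(n,k)^{1/5}$, and these terms
add up to $O(1/n)$. For the other terms put $u=(k-n)/\sqrt n$. By (\ref{v}), the
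three differences
\[
\Phi_{nk}-\tfrac12v(n)(k-n)^2,\qquad v(k)/v(n)-1,\qquad\chi(x(k))-\chi(e_n)
\]
are all $O(n^{-1/4}(1+|u|^{5/2}))$, which is bounded because
$|u|\le n^{1/10}$. The Gaussian weights $\sqrt{v(n)/2\pi}\,e^{-v(n)(k-n)^2/2}$ sum
over this window to $1+O(n^{-1/2})$ and have bounded moments in $u$. If the
window reaches below $n_0$, then $1-\chi$ vanishes at $e_n$ and at every $x(k)$
in it. In either case, as $n\ge c/h$,
\begin{equation}\label{hi}
\mu^{\rm hi}_n/\rho_n=1-\chi(e_n)+O(h^{1/4}).
\end{equation}
For $n\le n_0$ we have $e_n<1/4$, so $\chi(e_n)=1$ and the left side increases
with $n$. Thus (\ref{hi}) also holds for all $n$.

Adding (\ref{lo}) and (\ref{hi}) and recalling (\ref{lower}), we conclude that
\emph{for the model (\ref{LQ}) with Dirichlet conditions and small $h$,}
\begin{equation}\label{sharp}
\frac{c\,h^{1/4}}{\log^8(1/h)}\le D\le C\,h^{1/4}.
\end{equation}
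This also supplies a repair. Replacing $\rho_n$ in (\ref{CS}) by the moments of
(\ref{trial}) gives an exactly complete family. Its members differ from
$|\lambda\rangle$ by $O(h^{1/4})$ in norm, uniformly in $\lambda$, but in general
they are not eigenstates of $\hat a$.

\section{Summary and Conclusion}

We have shown that a sharp maximal momentum is incompatible with Klauder's
completeness condition when the deformation is weak. The cutoff makes the
classical action non-analytic at the energy $P_{pl}^2/2m$, and the products
$\rho_n$ inherit a singularity that the moments of a positive measure cannot
follow. The argument does not depend on the form of the deformation. With $F=1$
and the roles of position and momentum exchanged, it applies also to the
Gazeau-Klauder states of an ordinary oscillator between distant hard walls.

For the model of [4,15], completeness fails throughout the range
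(\ref{explicit}). With Dirichlet conditions the defect is
$(\alpha^2m\hbar\omega)^{1/4}$ up to logarithms. This is much larger than the
relative corrections of order $\alpha^2m\hbar\omega$ to the lowest levels. The
cutoff and the smallness of $h$ are both needed, since the states are complete
without the cutoff and also for $h\ge h_1$.

We have not decided completeness for $10^{-27}<h<h_1$, nor found the optimal
power of the logarithm in (\ref{sharp}). Deformations that vanish or diverge at
the maximal momentum, such as that of [9], lie outside our hypotheses.

\end{document}
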